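# Exact asymptotics and uniqueness of radial bound states of a double-power scalar field equation near the Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroz and Muratov found the order of magnitude of the ground state of $-\Delta u+\varepsilon u=|u|^{p-2}u-|u|^{q-2}u$ as $\varepsilon\to0$, when $p$ is the Sobolev exponent $p^*$. We determine its amplitude up to a power-small relative error, uniformly as $(\varepsilon,p)\to(0,p^*)$ in any manner. We do the same for the radial bound state with any prescribed number $k$ of nodes, and prove that it is unique, radially nondegenerate, and a tower of $k+1$ bubbles. The case $\varepsilon=0$ answers a question left open by Moroz and Muratov.

## 1. Introduction

Let $N\ge3$, $p^*=\frac{2N}{N-2}$ and $q>p>2$. We study

$$-\Delta u+\varepsilon u-|u|^{p-2}u+|u|^{q-2}u=0\quad\text{in }\mathbb R^N. \tag{1.1}$$

Put $m=\frac{N-2}2$, $\delta=p-p^*$ and $U(r)=\big(1+\frac{r^2}{N(N-2)}\big)^{-m}$. We write $\asymp$ for two-sided bounds up to constants.

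### Previous results

For small $\varepsilon>0$ the positive ground state $u_\varepsilon$ exists [BL], is unique [ST] and is nondegenerate [LR]. The main theorem of Moroz and Muratov [MM, Theorem 2.5] concerns $p=p^*$. It says that a rescaling of $u_\varepsilon$ converges to $U$ and that

$$u_\varepsilon(0)\asymp \varepsilon^{\frac1{q-2}}\ \ (N\ge5),\qquad \big(\varepsilon\log\tfrac1\varepsilon\big)^{\frac1{q-2}}\ \ (N=4),\qquad \varepsilon^{\frac1{2q-8}}\ \ (N=3). \tag{1.2}$$

Leading constants had been derived formally in [MV]. Lewin and Rota Nodari [LR, Theorem 3] used the result of [MM] to show that the mass tends to $+\infty$ and its derivative to $-\infty$.

For $\varepsilon=0$ and $\delta\downarrow0$, [MM, Proposition 5.5] gives $u(0)\asymp\delta^{1/(q-p^*)}$, provided $q>\frac{N(N+2)}{2(N-2)}$. The remaining range is stated there as open, with numerical evidence that the law fails for $q$ near $p^*$.

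Radial solutions with $k$ nodes exist for small $\varepsilon>0$ [CGY]. Without the $q$-term, their uniqueness was proved by Ao, Wei and Yao [AWY] for $p$ slightly below $p^*$, and by Tang [T] for all $p<p^*$. Guo, Ji and Luo [GJL] recently proved uniqueness and nondegeneracy for (1.1) with fixed $p<p^*$ and small $\varepsilon$. They perturb from Tang's solutions, which do not exist for $p\ge p^*$.

### Main theorem

Fix $q>p^*$. Call $(\varepsilon,p)$ *admissible* if $\varepsilon>0$, or if $\varepsilon=0<\delta$. A *$k$-node bound state* is a radial $C^2$ solution with $u(0)>0$, exactly $k$ zeros in $(0,\infty)$, and $|u|+r|u'|=O(r^{2-N})$ at infinity.

For $\varepsilon>0$ the last condition just means $u\to0$, since $u,u',u''$ then decay exponentially [BL]. The ground states of [MM], including those with $\varepsilon=0$, are the $0$-node bound states.

Define

$$I_s=\int_0^\infty U^sr^{N-1}dr=\tfrac12\,(N(N-2))^{N/2}\,B\big(\tfrac N2,\,ms-\tfrac N2\big),$$

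$$A=\Big(m-\frac Nq\Big)I_q,\qquad D=\frac{m^2}N I_{p^*},\qquad \ell=(N(N-2))^m,\qquad \Lambda=2m^2\ell .$$

Let $\mu_0=\frac12e^{-2-2\gamma_E}$, where $\gamma_E$ is Euler's constant. Set $\Phi(0)=0$ and, for $\mu>0$,

$$\Phi(\mu)=\begin{cases} I_2\,\mu,&N\ge5,\\ 32\,\mu\log(e+\mu_0/\mu),&N=4,\\ \frac32\sqrt\mu,&N=3.\end{cases}$$

Finally let $\chi(x)=x^mK_m(x)/(2^{m-1}\Gamma(m))$, with $K_m$ the modified Bessel function. The function $\chi$ is Lipschitz and decreasing, decays exponentially, and has $\chi(0)=1$.

**Theorem 1.** Fix $N\ge3$, $q>p^*$ and an integer $k\ge0$. There are $\rho,c>0$ such that the following holds for all admissible $(\varepsilon,p)$ with $\varepsilon+|\delta|<\rho$. All constants depend only on $N,q,k$.

**(a)** Equation (1.1) has exactly one $k$-node bound state $u$. The equation linearised at $u$ has no nontrivial radial solution in $\dot H^1(\mathbb R^N)$.

Let $a_0=u(0),a_1,\dots,a_k$ be the maxima of $|u|$ on its successive nodal regions, and put

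$$\lambda_j=a_j^{-(p-2)/2},\qquad \nu=a_0^{q-p},\qquad \mu=\varepsilon\lambda_k^2,\qquad \eta=\nu+|\delta|,\qquad \sigma=\frac{m\delta}{p-2}.$$

**(b)** We have $\eta=O((\varepsilon+|\delta|)^c)$ and

$$\int_{\mathbb R^N}|x|^{-2\sigma}\Big|\nabla\Big(u-\sum_{j=0}^k(-1)^ja_jU(|x|/\lambda_j)\Big)\Big|^2dx=O(\eta^c). \tag{1.3}$$

Uniformly for $r\ge\lambda_k$, and uniformly for all $r\ge0$ if $k=0$,

$$|u(r)|=a_k\,U(r/\lambda_k)\,\chi(\sqrt\varepsilon\,r)\,(1+O(\eta^c)). \tag{1.4}$$

**(c)** The amplitudes satisfy

$$\Lambda\,\frac{a_j}{a_{j-1}}=(A\nu-jD\delta)(1+O(\eta^c))\asymp\eta\qquad(1\le j\le k), \tag{1.5}$$

$$A\nu=(k+1)D\delta+\Phi(\mu)+O(\eta^{1+c}). \tag{1.6}$$

**(d)** We have $u(0)=\hat a\,(1+O(\eta^c))$, where $\hat a$ is the unique root in $\{x>0: Ax^{q-p}>kD\delta\}$ of

$$Ax^{q-p}=(k+1)D\delta+\Phi(X(x)),\qquad X(x)=\varepsilon\Big(x\prod_{j=1}^k\frac{Ax^{q-p}-jD\delta}{\Lambda}\Big)^{2-p}. \tag{1.7}$$

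No relation between $\varepsilon$ and $\delta$ is assumed, and $\delta$ may have either sign. The two coordinate axes give closed formulas.

**Corollary 2 (critical exponent).** Let $p=p^*$ and $\varepsilon\to0$. Put $e_k=e_0+\frac{4k(q-p^*)}{N-2}$, where $e_0=q-2$ for $N\ge4$ and $e_0=2q-8$ for $N=3$. Then

$$u(0)^{e_k}=\Big(\frac\Lambda A\Big)^{\frac{4k}{N-2}}\times\begin{cases}\dfrac{I_2}{A}\,\varepsilon\,(1+O(\varepsilon^c)),&N\ge5,\\[2mm] \dfrac{32(q-4)}{A\,e_k}\,\varepsilon\log\dfrac1\varepsilon\,(1+o(1)),&N=4,\\[2mm] \dfrac{9}{4A^2}\,\varepsilon\,(1+O(\varepsilon^c)),&N=3.\end{cases}$$

For example, the ground state in dimension four has $u(0)^{q-2}=(q(q-1)+o(1))\,\varepsilon\log\frac1\varepsilon$. In this dimension (1.7) also captures every logarithmic correction.

**Corollary 3 (zero mass).** Let $\varepsilon=0$ and $\delta\downarrow0$. For **every** $q>p^*$,

$$u(0)=\Big(\frac{(k+1)D}{A}\,\delta\Big)^{\frac1{q-p^*}}(1+O(\delta^c)).$$

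### What is new

For $k=0$ and $\delta=0$, Theorem 1 strengthens [MM, Theorem 2.5]. It replaces (1.2) by an exact formula with a power-saving error, and it gives the profile with a uniform *relative* error on all of $\mathbb R^N$. Corollary 3 settles the open question of [MM]: the power law holds for each fixed $q>p^*$, contrary to the numerical suggestion.

To my knowledge the uniform description across $p=p^*$ is also new. So are the asymptotics, uniqueness and nondegeneracy of the nodal states for $p\ge p^*$. We claim no uniformity as $k\to\infty$ or $q\downarrow p^*$.

Emden–Fowler variables were used to construct bubble towers in [DDM, CD]. The shooting scheme of Section 6 is classical [K, MTW], and positivity of a Pohozaev function is a familiar tool in uniqueness proofs [ST, T]. The proofs below use only standard ODE facts.

## 2. Preliminaries

Throughout, $\varepsilon+|\delta|$ is small. Let $f(u)=|u|^{p-2}u-|u|^{q-2}u-\varepsilon u$ and $F(u)=\int_0^uf$. On $(0,\infty)$ the function $f$ is positive exactly on an interval $(b_-,b_+)$, with $b_-\ge0$ near $0$ and $b_+\le1$ near $1$. Also $F<F(b_+)$ on $[0,b_+)$.

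Let $u=u(r;a)$ solve

$$u''+\tfrac{N-1}r u'+f(u)=0,\qquad u(0)=a>0,\quad u'(0)=0 .$$

It depends continuously on $(a,\varepsilon,p)$, is $C^1$ in $a$, and has only simple zeros. If $a\ge b_+$ then $u\ge b_+$, so we only consider $a<b_+$.

Define $E=\frac12u'^2+F(u)$ and $P=r^NE+mr^{N-1}uu'$. Then

$$E'=-\tfrac{N-1}ru'^2,\qquad P'=r^{N-1}g(|u|),\qquad g(s)=\big(m-\tfrac Nq\big)s^q-\tfrac{m\delta}p s^p-\varepsilon s^2 .$$

In particular $|u|<b_+$ and $u$ is global. For admissible parameters $g$ has exactly one positive zero, and is negative before it and positive after it. Indeed, $g/s^p$ is increasing if $\delta\ge0$, and $g/s^2$ is increasing if $\delta<0$.

Put
$$\alpha=\tfrac2{p-2}=m-\sigma,\qquad \beta=m^2-\sigma^2,\qquad \gamma=\alpha(q-p),\qquad t=\log r,\qquad y(t)=r^\alpha u(r).$$
Dots denote $t$-derivatives. Note that $e^{-\gamma t}|y|^{q-p}=|u|^{q-p}$. The equation becomes

$$\ddot y+2\sigma\dot y-\beta y+|y|^{p-2}y=e^{-\gamma t}|y|^{q-2}y+\varepsilon e^{2t}y. \tag{2.1}$$

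Equivalently, any constant multiple $v$ of $e^{\sigma t}y=r^mu$ satisfies

$$\ddot v=(m^2+\varepsilon e^{2t}-Q)v,\qquad 0\le Q:=|y|^{p-2}(1-|u|^{q-p})\le|y|^{p-2}. \tag{2.2}$$

The energy
$$H=\tfrac12\dot y^2-\tfrac\beta2y^2+\tfrac1p|y|^p-\tfrac1qe^{-\gamma t}|y|^q-\tfrac\varepsilon2e^{2t}y^2$$
satisfies $H(-\infty)=0$ and

$$\dot H=-2\sigma\dot y^2+\tfrac\gamma q|u|^{q-p}|y|^p-\varepsilon e^{2t}y^2,\qquad r^{-2\sigma}P=H+\sigma y\dot y . \tag{2.3}$$

For a bound state, $E$, $P$ and $H$ tend to $0$ as $r\to\infty$. Wherever $P\ge0$, the second identity in (2.3) gives

$$(\dot y+\sigma y)^2\ge(m^2-|y|^{p-2})y^2. \tag{2.4}$$

The bubble $U$ corresponds to $Y(s)=e^{ms}U(e^s)$. This is a zero-energy solution of $\ddot Y=m^2Y-Y^{p^*-1}$, and

$$Y(-s)=e^{-ms}(1+O(e^{-2s})),\qquad Y(s)=\ell e^{-ms}(1+O(e^{-2s}))\qquad(s\to+\infty).$$

The equation and the zero-energy relation give $\int\dot Y^2=I_{p^*}/N$.

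Call $u$ a **$k$-arc** if it has at least $k+1$ zeros, the first being $z_1<\dots<z_{k+1}$, or if it is a $k$-node bound state. In the second case put $z_{k+1}=\infty$. Put $z_0=0$.

**Lemma 2.1.** Let $u$ be a $k$-arc with admissible parameters. Then $|u|\le a$ on $[0,\infty)$. The function $|u|$ decreases on $(0,z_1)$, and increases and then decreases on $(z_j,z_{j+1})$ for $1\le j\le k$. Moreover $P>0$ on $(0,z_{k+1})$.

*Proof.* $E$ decreases strictly and $E(z_{k+1})\ge0$, so $E>0$ on $[0,z_{k+1})$. Hence $F(a)>0$ and $f(a)>0$. Since $u$ initially decreases and $F(u)<F(a)$ for $r>0$, we get $|u|\le a$.

At a critical point before $z_{k+1}$ we have $F(u)>0$, hence $uf(u)>0$. Such a point is a strict local maximum of $|u|$, which gives the stated shape.

On the closed intervals where $|u|$ increases, $P\ge r^NE>0$. On a maximal interval where $|u|$ decreases, $P\ge0$ at both ends. There $P'$ vanishes at most once and can only change sign from $+$ to $-$, so $P>0$ inside. ∎

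Put $\kappa=3m/4$. By (2.4) and the simplicity of zeros, we can fix a small $\theta\in(0,\max Y)$ such that $(p-1)\theta^{p-2}<m^2$ and, on any $k$-arc,

$$|y|\le\theta\ \Longrightarrow\ |\dot y|>\kappa|y|\qquad(t<\log z_{k+1}). \tag{2.5}$$

**Lemma 2.2.** Let $(\varepsilon,p)$ be admissible or equal to $(0,p^*)$. If $u$ has finitely many zeros and $P\ge0$ on $(0,\infty)$, then $u$ is a bound state.

*Proof.* At a critical point $r>0$ we have $F(u)\ge0$ and $u\neq0$, so it is a strict local maximum of $|u|$. Hence $u$ is eventually monotone. Its limit is a zero of $f$, and $u'\to0$.

The limit is not $\pm b_+$, because $F(u)\le F(a)$. It is not $\pm b_-\ne0$, because then $r^{-N}P\to F(b_-)<0$. So $u\to0$, which finishes the case $\varepsilon>0$.

Let $\varepsilon=0$, so that $\sigma\ge0$. Say $y>0$ eventually. At a critical point of $y$, the inequality $H+\sigma y\dot y\ge0$ gives $y^{p-2}\ge p\beta/2$. Hence $\ddot y<0$ there if $t$ is large. Thus $y$ is eventually monotone, with a limit $y_\infty\in[0,\infty]$.

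Suppose $y_\infty>0$. Then $y_\infty^{p-2}\ge p\beta/2$: if the limit is finite, use the same inequality along a sequence on which $\dot y\to0$. By (2.1), $\dot y+2\sigma y\to-\infty$, which is impossible.

So $y$ decreases to $0$, and (2.4) gives $\dot y\le-(m+\sigma-o(1))y$. Thus $|u|\le r^{2-N+o(1)}$, and $r^{N-1}f(u)$ is integrable. Hence $u'=O(r^{1-N})$ and $u=O(r^{2-N})$. ∎

**Lemma 2.3.** Fix $a_*\in(0,\frac12)$. For admissible parameters close enough to $(0,p^*)$, the solution $u(\cdot\,;a_*)$ has more than $k$ zeros, and every bound state with at most $k$ nodes has $u(0)<a_*$.

*Proof.* For $(\varepsilon,p)=(0,p^*)$ and $0<a<1$, the function $P$ is positive and increasing. So $u$ is not a bound state, and by Lemma 2.2 it has infinitely many zeros.

By continuous dependence, it remains to exclude a sequence of bound states with at most $k$ nodes, $(\varepsilon,p)\to(0,p^*)$ and $a\to1$. Along such a sequence $u'\to0$ locally uniformly and $|u'|\le C\min(r,1)$. By Lemma 2.1, $\int_0^\infty|u'|\le2k+1$. Hence for every $R$,

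$$F(a)=(N-1)\int_0^\infty\frac{u'^2}r\,dr\le o(1)+\frac CR .$$

This contradicts $F(a)\to\frac1{p^*}-\frac1q>0$. ∎

## 3. The tower

In this section the parameters are admissible and $u$ is any $k$-arc with $\eta=a^{q-p}+|\delta|$ sufficiently small. The constants $C,c$ depend only on $N,q,k$ and may change from line to line. Define $a_j,\lambda_j,\nu,\mu$ as in Theorem 1. Then $|u|^{q-p}\le\nu$ and $|\sigma|\le C\eta$.

Put $\tau_j=\log z_j$, $J_j=(\tau_j,\tau_{j+1})$ and $t_j=\log\lambda_j$. Let $y_j(s)=|y(t_j+s)|$ for $t_j+s\in J_j$, extended by zero.

**Proposition 3.1.** There is $c_0>0$ such that, with $L=c_0\log(1/\eta)$, we have $e^{(2+2m)L}\le\eta^{-1/2}$ and the following for $0\le j\le k$. The interval $J_j$ contains $[t_j-\frac32L,t_j+\frac32L]$, and

$$|y_j-Y|+|\dot y_j-\dot Y|+|\ddot y_j-\ddot Y|\le C\eta^cY\quad\text{on }[-L,L], \tag{3.1}$$

$$y_j(s)\le Ce^{-\kappa|s|}\ \text{ on }\mathbb R,\qquad \|y_j-Y\|_{H^1(\mathbb R)}\le C\eta^c, \tag{3.2}$$

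$$\varepsilon\lambda_j^2\le C\eta,\qquad 0\le H(\tau_{j+1})\le C\eta. \tag{3.3}$$

*Proof.* We use induction on $j$, with the hypothesis $H(\tau_j)\le C\eta$. This holds for $j=0$. By symmetry assume $y>0$ on $J_j$.

*Step 1: the mass term is small when the bubble starts.* The function $y$ tends to zero at both ends of $J_j$, so by (2.5) its maximum exceeds $\theta$. Let $s_j$ be the first time in $J_j$ at which $y=\theta$. On $(\tau_j,s_j]$ we have $\dot y>\kappa y$.

Put $M=\sup_{(\tau_j,s_j]}\dot y$ and $\xi=\varepsilon e^{2s_j}$. On this interval $\int\dot y^2\le\theta M$ and $\int y^p\le C$. So (2.3) gives

$$H(t)+\int_{\tau_j}^t\varepsilon e^{2s}y^2\,ds\le C\eta(1+M)\qquad(\tau_j<t\le s_j). \tag{3.4}$$

By the definition of $H$, this yields $M^2\le C(1+\xi)+C\eta(1+M)$. Hence $M\le C(1+\sqrt\xi)$.

It follows that $y\ge\theta/2$ on an interval of length $c/(1+\sqrt\xi)$ ending at $s_j$. Also $P>0$ gives $H(s_j)\ge-|\sigma|\theta M$. Therefore (3.4) implies

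$$\frac{\xi}{1+\sqrt\xi}\le C\eta\,(1+\sqrt\xi).$$

Since $\eta$ is small, $\xi\le C\eta$. Consequently $M\le C$ and $|H(s_j)|\le C\eta$.

*Step 2: the core.* Let $s_*$ be the point where $Y=\theta$ and $\dot Y>0$. Put $\tilde t=s_j-s_*$ and $\tilde y(s)=y(\tilde t+s)$. By Step 1, the Cauchy data of $\tilde y$ and $Y$ at $s_*$ differ by $O(\eta)$.

While $\tilde y$ and its derivative stay bounded, $\tilde y$ solves the equation of $Y$ up to an error $O(\eta e^{2|s|})$. By Gronwall's inequality, $\tilde y-Y$ and its first two derivatives are bounded by $C\eta e^{C_1|s|}$, as long as this quantity is at most $1$. Here $C_1$ depends only on $N$. For small $c_0$ and $\eta$, this bound is at most $\eta^{1/2}Y(s)$ on $|s|\le2L$.

At $s=\pm2L$ the function $\tilde y$ is below $\theta$ and decreases outwards. By (2.5) it keeps doing so, at rate at least $\kappa$, up to the ends of the nodal interval. Thus $\tilde y\le Ce^{-\kappa|s|}$ on that interval.

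*Step 3: the centre.* The number $e^{\alpha(\tilde t-t_j)}=e^{\alpha\tilde t}a_j$ is the supremum of $\psi(s)=e^{-\alpha s}\tilde y(s)$ over the nodal interval.

On $|s|\le2L$ we have $\psi=U(e^s)(1+O(\eta^{1/2}))$. For $s\ge2L$, $\psi$ decreases. For $s\le-2L$, (2.4) gives $\frac d{ds}\log\psi\ge-\tilde y^{p-2}/m$, so $\psi(s)\le(1+C\eta^c)\psi(-2L)$.

Hence $\sup\psi=1+O(\eta^c)$, that is, $t_j=\tilde t+O(\eta^c)$. This proves the claim about $J_j$, estimate (3.1), and the first estimates in (3.2) and (3.3).

*Step 4: the tails.* Multiply (2.1) by $y$ and integrate over either component of $J_j\setminus[t_j-L,t_j+L]$. This gives

$$\int\dot y^2\le\big[y\dot y+\sigma y^2\big]+\int y^p\le C\eta^c,$$

which completes (3.2). Now (2.3) gives $H(\tau_{j+1})\le H(\tau_j)+C\eta$. Finally, $H(\tau_{j+1})$ equals $\frac12\dot y(\tau_{j+1})^2$ if $\tau_{j+1}$ is finite, and $0$ otherwise. ∎

We next integrate (2.3) over $J_j$. Since $2\sigma=m^2\delta+O(\delta^2)$, Proposition 3.1 gives

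$$2\sigma\int_{J_j}\dot y^2=D\delta+O(\eta^{1+c}),\qquad \frac\gamma q\int_{J_j}|u|^{q-p}|y|^p=a_j^{q-p}\,(A+O(\eta^c)).$$

For $j\ge1$ we have $a_j^{q-p}=\nu e^{-\gamma(t_j-t_0)}=O(\eta^{1+c})$. For $j<k$,

$$\int_{J_j}\varepsilon e^{2t}y^2\le C\varepsilon e^{2\tau_{j+1}}\le C\varepsilon\lambda_{j+1}^2e^{-2L}=O(\eta^{1+c}).$$

Put $\Psi=\int_{J_k}\varepsilon e^{2t}y^2\,dt$. Summing over the nodal intervals gives

$$H(\tau_j)=A\nu-jD\delta+O(\eta^{1+c})\qquad(1\le j\le k), \tag{3.5}$$

$$0\le H(\tau_{k+1})+\Psi=A\nu-(k+1)D\delta+O(\eta^{1+c}). \tag{3.6}$$

It follows that

$$\tfrac12\dot y(\tau_j)^2=H(\tau_j)\asymp\eta\qquad(1\le j\le k). \tag{3.7}$$

This is clear if $\delta\le0$. If $\delta>0$, then (3.6) shows that $A\nu-jD\delta$ is at least $\max\big(D\delta,\frac{A\nu}{k+1}\big)-O(\eta^{1+c})$.

**Proposition 3.2.** Formula (1.5) holds, and $\lambda_j/\lambda_{j-1}\asymp\eta^{-1/m}$ for $1\le j\le k$. There is a constant $T_0$ such that, for $T_0\le T\le L$, the function $\dot y$ does not vanish on $\mathcal N_j(T)=[t_{j-1}+T,\,t_j-T]$. On this interval, with $C$ independent of $T$,

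$$|\dot y|\le C,\qquad\int_{\mathcal N_j(T)}\dot y^{-2}\le\frac C\eta,\qquad\int_{\mathcal N_j(T)}|y\dot y|\le Ce^{-2\kappa T}. \tag{3.8}$$

*Proof.* Let $\tau=\tau_j$, $v=e^{\sigma(t-\tau)}y$ and $V=\varepsilon e^{2t}-Q$. By (3.2) and (3.3), $\int_{\mathcal N_j(L)}|V|\le C\eta^c$. By (2.2),

$$v(t)=\dot y(\tau)\frac{\sinh m(t-\tau)}m+\int_\tau^t\frac{\sinh m(t-s)}m\,V(s)v(s)\,ds .$$

For $x,x'\ge0$ we have $\sinh x\sinh x'\le\sinh(x+x')$ and $\cosh x\sinh x'\le\cosh(x+x')$. Hence on $\mathcal N_j(L)$,

$$v=\dot y(\tau)\frac{\sinh m(t-\tau)}m\,(1+O(\eta^c)),\qquad \dot v=\dot y(\tau)\cosh m(t-\tau)\,(1+O(\eta^c)). \tag{3.9}$$

Since $y$ is bounded and $|\dot y(\tau)|\asymp\sqrt\eta$, the length of $\mathcal N_j(L)$ is at most $C\log(1/\eta)$. So $e^{\sigma(t-\tau)}=1+O(\eta^{1/2})$, and (3.9) also holds with $y,\dot y$ in place of $v,\dot v$.

Both endpoints of $\mathcal N_j(L)$ are at distance at least $L/2$ from $\tau$. Multiply the two endpoint values of $|y|$ and compare with (3.1):

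$$\ell e^{-2mL}=\frac{\dot y(\tau)^2}{4m^2}\,e^{m(t_j-t_{j-1}-2L)}(1+O(\eta^c)).$$

Thus $H(\tau_j)=\Lambda(\lambda_{j-1}/\lambda_j)^m(1+O(\eta^c))$. Since $a_j/a_{j-1}=(\lambda_{j-1}/\lambda_j)^{m-\sigma}$, (3.5) and (3.7) give the first two claims.

Choose $T_0$ so that $Y\le\theta/2$ for $|s|\ge T_0$. Then $\dot y\neq0$ on $\mathcal N_j(T)$ by (2.5). The first two bounds in (3.8) follow from (3.9) on $\mathcal N_j(L)$. On the rest of $\mathcal N_j(T)$ they follow from (3.1), (2.5) and $e^{2mL}\le1/\eta$. The third follows from (3.2) and the monotonicity of $y$. ∎

## 4. Proof of the asymptotic statements

Let $u$ be any $k$-node bound state. By Lemma 2.3, $\eta$ is small when $\rho$ is, so Section 3 applies.

**Proof of (1.3).** We have $y=\sum_j(-1)^jy_j(\cdot-t_j)$. Also $r^\alpha a_jU(r/\lambda_j)=e^{-\sigma s}Y(s)$ with $s=t-t_j$. If $\varphi(t)=r^\alpha w(r)$, then
$$\int r^{N-1-2\sigma}w'^2\,dr=\int(\dot\varphi-\alpha\varphi)^2dt.$$
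So (1.3) follows from (3.2).

**Proof of (1.4).** Put $s=t-t_k$, $v=e^{\sigma s}y_k$ and $G=e^{-ms}\chi(\sqrt\mu\,e^s)$. Bessel's equation gives $\ddot G=(m^2+\mu e^{2s})G$.

For $s\ge L$, both $v$ and $G$ are positive and decreasing, and their Wronskian vanishes at infinity. Hence by (2.2),

$$0\le\frac d{ds}\log\frac vG=\frac1{Gv}\int_s^\infty QGv\le\int_s^\infty Q\le Ce^{-cs}.$$

So $v/G=(v/G)(L)\,(1+O(\eta^c))=\ell\,(1+O(\eta^c))$ on $[L,\infty)$. Since $|u|=a_ke^{-ms}v$, this is (1.4) for $s\ge L$.

For $|s|\le L$, (1.4) follows from (3.1), because $\sqrt\mu\,e^L\le C\eta^{1/4}$. If $k=0$, it extends to $s\le-L$ by the monotonicity of $u$.

**Proof of (1.6).** By (3.6) and $H(+\infty)=0$, we must show that $\Psi=\Phi(\mu)+O(\eta^{1+c})$. We may assume $\mu>0$. We have just proved (1.4) for $s\ge-L$, and the range $s\le-L$ contributes $O(\mu e^{-2L})$ to $\Psi$. So

$$\Psi=(1+O(\eta^c))\,\mu\int_0^\infty r^{N-1-2\sigma}\,U(r)^2\chi(\sqrt\mu\,r)^2\,dr .$$

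If $\mu<\eta^4$, then $\Psi$ and $\Phi(\mu)$ are both $O(\mu^{1/3})=O(\eta^{4/3})$, because $r^{N-1}U^2$ is bounded.

Otherwise $\eta^4\le\mu\le C\eta$. Then $r^{-2\sigma}=1+O(\eta^{1/2})$ on $[\eta,\eta^{-3}]$, and the rest of the integral is $O(\eta)$. We may therefore drop the factor $r^{-2\sigma}$. Splitting at $R=\mu^{-1/4}$ gives

$$\Psi=(1+O(\eta^c))\,\mu\Big[\int_0^Rr^{N-1}U^2dr+\ell^2\int_R^\infty r^{3-N}\chi(\sqrt\mu\,r)^2dr\Big].$$

- If $N\ge5$, the bracket is $I_2+O(1/R)$.
- If $N=3$, then $\chi(x)=e^{-x}$ and $\ell^2=3$, so the bracket is $\frac3{2\sqrt\mu}+O(R)$.
- If $N=4$, the first term is $32(\log(R^2/8)-1)+O(R^{-2})$. With $x=\sqrt\mu R$, the second is
$$64\int_x^\infty sK_1(s)^2ds=32x^2\,(K_0K_2-K_1^2)(x)=64\big(\log\tfrac2x-\gamma_E-\tfrac12\big)+O(x).$$
The bracket is thus $32\log(\mu_0/\mu)+O(\mu^{1/4})$.

In each case $\Psi=\Phi(\mu)(1+O(\eta^c))$. Since $\Psi=O(\eta)$ by (3.6), this proves (1.6).

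**The size of $\eta$.** By (1.5), $\mu=\varepsilon a_k^{2-p}\le\varepsilon\nu^{-C}$. Also $\Phi(\mu)\le C\sqrt\mu$. So (1.6) gives $\nu\le C|\delta|+C\sqrt\varepsilon\,\nu^{-C}$, and hence $\eta\le C(\varepsilon+|\delta|)^c$.

**Proof of (d).** Let $\delta_\pm=\max(\pm\delta,0)$. Equation (1.7) says $\mathcal R(x)=1$, where

$$\mathcal R(x)=\frac{Ax^{q-p}+(k+1)D\delta_-}{(k+1)D\delta_++\Phi(X(x))}.$$

In every dimension $\frac12\le\frac{d\log\Phi}{d\log\mu}\le1$. Using the numerator when $\delta\ge0$ and the denominator when $\delta<0$, we get

$$\frac{d\log\mathcal R}{d\log x}\ge\min\Big(q-p,\frac{p-2}2\Big).$$

Near the left end of its domain $\mathcal R<1$, and $\mathcal R\to\infty$ at infinity. So the root $\hat a$ exists and is unique.

By (1.5), $\mu=X(a_0)(1+O(\eta^c))$. The numerator of $\mathcal R(a_0)$ is comparable to $\eta$: if $\delta>0$, this uses $\delta\le C\nu$, a consequence of (3.6). So (1.6) gives $\mathcal R(a_0)=1+O(\eta^c)$, and therefore $a_0/\hat a=1+O(\eta^c)$.

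**Proof of the corollaries.** If $\delta=0$, then (1.5) and (1.6) give

$$a_k=a_0\Big(\frac{A\nu}\Lambda\Big)^k(1+O(\varepsilon^c)),\qquad \Phi\big(\varepsilon a_k^{-2/m}\big)=A\nu\,(1+O(\varepsilon^c)).$$

For $N\ne4$, substituting the first relation into the second proves Corollary 2. For $N=4$, taking logarithms first gives $\log\mu=(q-4+o(1))\log a_0$ and $\log\varepsilon=(e_k+o(1))\log a_0$. The same substitution then applies.

If $\varepsilon=0$, then (1.6) gives $Aa_0^{q-p^*-\delta}=(k+1)D\delta\,(1+O(\delta^c))$. Hence $a_0^\delta=1+O(\delta\log\frac1\delta)$, and Corollary 3 follows. ∎

## 5. The linearised equation

**Proposition 5.1.** For admissible parameters close enough to $(0,p^*)$, at every $k$-node bound state the function $\Omega(t)=r^m\partial_au(r;a)$ satisfies

$$\Omega\,u<0\quad\text{and}\quad\Omega\,\dot\Omega>0\qquad\text{for all large }t. \tag{5.1}$$

*Proof.* Take any sequence of $k$-node bound states with $(\varepsilon,p)\to(0,p^*)$. It suffices to prove (5.1) along a subsequence. Constants may now depend on the sequence. They do not depend on the large fixed number $T$ unless indicated.

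Put $\omega=\alpha a\,r^\alpha\partial_au$ and $e_\sigma(t)=e^{2\sigma(t-t_0)}$. By Proposition 3.2, $e_\sigma\to1$ uniformly on $[t_0-L,t_k+L]$.

The function $\omega$ solves the linearisation of (2.1). The function $\dot y$ solves the same equation with the source term $-\gamma e^{-\gamma t}|y|^{q-2}y+2\varepsilon e^{2t}y$. Define
$$W=e_\sigma(\dot\omega\dot y-\omega\ddot y),\qquad h=\omega/\dot y\quad\text{where }\dot y\ne0.$$
Then $W(-\infty)=0$ and

$$\dot W=e_\sigma\,\omega y\,\big(\gamma|u|^{q-p}|y|^{p-2}-2\varepsilon e^{2t}\big),\qquad \dot h=\frac W{e_\sigma\dot y^2}. \tag{5.2}$$

In particular $|\dot W|\le C\eta\,e_\sigma|\omega y|$ for $t\le t_k$.

*Step 1. Along a subsequence, for each $j\le k$, $\omega$ is uniformly bounded on $(-\infty,t_j]$, and $(-1)^j\omega(t_j+\cdot)\to h_j\dot Y$ in $C^1_{\rm loc}$ for some number $h_j$. Moreover $h_0=1$.*

The function $\partial_au(\lambda_0r;a)$ equals $1$ at the origin. It solves a radial linear equation whose potential converges to $(p^*-1)U^{p^*-2}$, locally uniformly on $[0,\infty)$. So it converges to $U+rU'/m$ in $C^1_{\rm loc}[0,\infty)$. This proves the case $j=0$.

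Assume the claim for $j-1$. At the left end of $\mathcal N_j(T)$ we have $h\to h_{j-1}$ and $|W|\le C_T\eta$. Let $h^*$ and $W^*$ be the maxima of $|h|$ and $|W|$ on $\mathcal N_j(T)$. By (3.8) and (5.2),

$$W^*\le C_T\eta+C\eta e^{-2\kappa T}h^*,\qquad h^*\le C+CW^*/\eta .$$

For $T$ large and fixed, this gives $h^*=O(1)$ and $W^*=O(\eta)$. So $\omega$ is bounded on $\mathcal N_j(T)$, and $\dot\omega$ is bounded at its right end.

A subsequence of $(-1)^j\omega(t_j+\cdot)$ therefore converges in $C^1_{\rm loc}$ to a solution of the equation linearised at $Y$. Its Wronskian with $\dot Y$ vanishes because $W^*\to0$. So it is a multiple of $\dot Y$.

*Step 2. We have $h_k\ge1$. There is $c_1>0$ such that, for each large $T$, eventually $W(t_k+T)\ge c_1\nu$.*

Integrate the two terms of $\dot W$ separately, in the variables $s=t-t_0$ and $s=t-t_k$ respectively. After division by $\nu$, the first integrand is bounded by $C_Te^{-c|s|}$. After division by $\mu$, the second is bounded by $C_Te^s$; it is absent if $\mu=0$. Dominated convergence gives, uniformly for $t\le t_k+T$,

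$$W(t)=\nu\,[S_1(t-t_0)+o(1)]+\mu\,[h_kS_2(t-t_k)+o(1)]. \tag{5.3}$$

Here $\gamma_*=m(q-p^*)$ and

$$S_1(s)=\gamma_*\int_{-\infty}^se^{-\gamma_*x}Y^{q-1}\dot Y\,dx,\qquad S_2(s)=-2\int_{-\infty}^se^{2x}Y\dot Y\,dx .$$

Integration by parts gives $S_1(+\infty)=\gamma_*A>0$, and $S_2(+\infty)=2I_2>0$ for $N\ge5$. For $N=3,4$ the asymptotics of $Y$ give $S_2(+\infty)=+\infty$. Also $|S_2(s)|\le Ce^{2s}$.

Thus, for large $T$, we have $W\ge-\eta\,(Ce^{-2T}+o(1))$ on each $\mathcal N_j(T)$. By (3.8) and (5.2), $h_j\ge h_{j-1}-Ce^{-2T}$. Letting $T\to\infty$ gives $h_k\ge h_0=1$. Evaluating (5.3) at $t_k+T$ now proves the second claim.

*Step 3. For large $T$, eventually $h>0$ and $W\ge c_1\nu/2$ on $[t^*,\infty)$, where $t^*=t_k+T$.*

On this half-line $y\dot y<0$ and $|\dot y|>\kappa|y|$. So $e_\sigma y^2$ decreases at an exponential rate of at least $\kappa$. Also $h(t^*)\to h_k\geq1$.

Consider an interval $[t^*,t]$ on which $W>0$, and let $\overline W\ge c_1\nu$ be the maximum of $W$ there. By (5.2), on this interval

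$$0<h\le h(t^*)+\frac{C\,\overline W}{e_\sigma y^2}.$$

Since $\omega y=-h|y\dot y|$, the $\varepsilon$-term of $\dot W$ is nonnegative. Therefore

$$\dot W\ge-\gamma\nu\,e_\sigma h\,|y|^{p-1}|\dot y|\ge-C\nu(1+\overline W)\,|y|^{p-3}|\dot y| .$$

Integrating from a point where $W=\overline W$ gives, for $T$ large,

$$W(t)\ge\overline W-C\nu(1+\overline W)\,|y(t^*)|^{p-2}\ge\tfrac12\overline W.$$

Hence $W$ never reaches zero, and the claim follows.

*Step 4. Conclusion.* Fix a member of the sequence for which Step 3 holds. Since $h>0$ and $y\dot y<0$, we have $\Omega u<0$ for $t\ge t^*$.

Let $\zeta=e^{\sigma t}\dot y=r^m(\alpha u+ru')$. Then $\zeta,\dot\zeta\to0$ as $t\to\infty$. But $\dot\Omega\zeta-\Omega\dot\zeta$ is a positive constant multiple of $W$, so it stays away from zero. Hence $(\Omega,\dot\Omega)$ is unbounded.

Finally $\ddot\Omega=(m^2-r^2f'(u))\Omega$, so $|\Omega|$ is convex for large $t$. If it were nonincreasing there, $(\Omega,\dot\Omega)$ would be bounded. So its derivative is eventually positive, which proves (5.1). ∎

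A radial $\dot H^1$ solution of the linearised equation is regular at the origin, so it is a multiple of $\partial_au$. By (5.1), $r^m|\partial_au|$ is bounded below for large $r$, so $\int|x|^{-2}|\partial_au|^2dx=\infty$. Hardy's inequality gives $\partial_au\notin\dot H^1$. This proves the nondegeneracy in Theorem 1(a).

## 6. Existence and uniqueness

Choose $a_*\in(0,\frac12)$ and $\rho$ so small that Section 3 applies to all $j$-arcs with $j\le k+1$ and $a\le a_*$. By Propositions 3.1 and 3.2, every such $j$-arc satisfies

$$z_j\le\lambda_j\le C\,a^{-(p-2)/2}\,a^{-j(q-p)/m}. \tag{6.1}$$

Decrease $\rho$ so that Lemma 2.3 applies, and so that (5.1) holds for all bound states with at most $k$ nodes. Fix admissible parameters with $\varepsilon+|\delta|<\rho$.

For $a\in(0,a_*]$, let $n(a)$ be the number of zeros of $u(\cdot\,;a)$, truncated at $k+1$. Then $n(a_*)=k+1$. For small $a$ we have $g(a)<0$, so $P<0$ for small $r>0$. By Lemma 2.1, such a solution has no zero and is not a bound state.

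**Claim 1.** *If $u(\cdot\,;\bar a)$ is not a bound state with at most $k$ nodes, then $n$ is constant near $\bar a$.*

This is clear if $n(\bar a)=k+1$, because zeros are simple. Otherwise Lemma 2.2 gives $R$ with $P(R)<0$, and in particular $u(R)\ne0$. Both properties persist for nearby $a$. By Lemma 2.1, none of these solutions has a zero beyond $R$. The number of zeros in $(0,R)$ is locally constant, so the claim follows.

**Claim 2.** *If $\bar u=u(\cdot\,;\bar a)$ is a $j$-node bound state with $j\le k$, then $n=j$ immediately to the left of $\bar a$, and $n=j+1$ immediately to the right.*

Assume $\bar u>0$ near infinity; the other case is symmetric. Let $\bar y=r^\alpha\bar u$. Choose $R$ so large that, for $r\ge R$, we have (5.1), $0<\bar y<\theta$ and $\dot{\bar y}<0$.

For $a\ne\bar a$ near $\bar a$, the solution $u=u(\cdot\,;a)$ has exactly $j$ zeros in $(0,R]$. It satisfies $0<y<\theta$ and $\dot y<0$ at $R$. By (5.1), the function

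$$d(t)=r^m\,\frac{\bar u-u}{a-\bar a}$$

has $d>0$ and $\dot d>0$ at $R$. It solves

$$\ddot d=\Big(m^2-r^2\int_0^1f'\big(u+s(\bar u-u)\big)\,ds\Big)\,d .$$

As long as $0\le y\le\theta$, the coefficient is at least $m^2-(p-1)\theta^{p-2}>0$. During that time $d$ stays positive and increasing.

Let $a<\bar a$, and suppose $u$ has a first zero $z>R$. Then $u$ is a $j$-arc, so by (2.5) $y$ decreases between $R$ and $z$. Hence $d>0$ at $z$. This means $u(z)>\bar u(z)>0$, a contradiction. So $n(a)=j$.

Let $a>\bar a$. As long as $y\ge0$, we have $y<\bar y<\theta$ and
$$r^mu\le r^m\bar u-(a-\bar a)\,d(\log R).$$
Since $r^m\bar u\to0$, the solution has a further zero $z_{j+1}$. By continuous dependence, $z_{j+1}\to\infty$ as $a\downarrow\bar a$. So by (6.1), $u$ is not a $(j+1)$-arc when $a$ is close to $\bar a$. Thus it has exactly $j+1$ zeros, which proves Claim 2.

By the two claims, $n$ is a step function on $(0,a_*]$ that goes from $0$ to $k+1$. Every jump equals $+1$, and the jumps from $j$ to $j+1$ occur exactly at the $j$-node bound states. So there is exactly one $k$-node bound state with $u(0)<a_*$. By Lemma 2.3 there are no others. This completes the proof of Theorem 1. ∎
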